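\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}

\title{Can dilute defects account for both the entropy and the
slowing down of glass-formers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that what keeps defect models from reproducing the thermodynamics
of glass-formers is the independence of the defects, rather than their
dilution or their point-like nature. For independent cells we derive an
optimal calorimetric bound, which extends the negative result of Biroli,
Bouchaud and Tarjus to all level schemes and all kinetic rules. We then
construct a three-dimensional kinetically constrained model, with
nearest-neighbour interactions and no disorder, in which arbitrarily dilute
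point defects carry the whole excess specific heat. Its excess entropy
vanishes linearly at a temperature $T_K>0$. We prove that its relaxation
time obeys the Adam-Gibbs law, and the Vogel-Fulcher law with $T_0=T_K$, up
to constant factors in the exponent.
\end{abstract}

\maketitle

Kinetically constrained models ({\sc kcm}) attribute the slowness of
supercooled liquids to the scarcity of mobility defects \cite{FA,HT}.
Garrahan and Chandler proposed that the same defects explain the specific
heat jump at the glass temperature $T_g$ \cite{GC}. Biroli, Bouchaud and
Tarjus ({\sc bbt}) objected that a dilute gas of defects has a specific heat
that is too small and that rises on heating, while the measured one falls
\cite{BBT}. They concluded that immobile regions dominate the thermodynamics
whenever the defect concentration $c(T)$ is small, whatever its form. Their
argument leaves aside strongly cooperative models, which can be slow without
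$c$ being very small. It was also challenged by a reply in which cells have
arbitrary distributions of levels \cite{CG}. Finally, {\sc bbt} asked
whether any {\sc kcm}, or any generalisation, can produce the observed link
between the excess entropy $\Delta s$ and the relaxation time $\tau$. This
link is expressed by the Adam-Gibbs law $\ln\tau\propto1/(T\Delta s)$ and by
the coincidence of the Vogel-Fulcher and Kauzmann temperatures, $T_0$ and
$T_K$ \cite{AG,RA}.

To our knowledge, the closest results are the following. The Adam-Gibbs law
was seen numerically in the two-spin facilitated model on the square lattice
\cite{FB}, for which $\ln\tau\sim\pi^2/(9c)$ is now a theorem \cite{HMT}.
There, however, $T_K=0$ and the specific heat vanishes on cooling. The
spiral model freezes at a positive temperature, but with no thermodynamic
signature \cite{spiral}. Two-state models have been fitted to calorimetric
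data \cite{MoA}, with good results once mean-field interactions are added,
but most units of a fragile liquid are then excited \cite{MA}. Scenarios
with interacting or extended defects rest on heuristic arguments
\cite{Anderson,Langer} or on simulations \cite{DKC}. The standard view
remains that neither the Adam-Gibbs law nor $T_0=T_K$ is to be expected from
facilitation \cite{reviews}.

Below we first put the objection of {\sc bbt} in an optimal form, which uses
calorimetry alone and holds for all models of independent cells. We then
show that it fails for interacting defects, by giving a model that passes
their test. Most of the paper is the proof of this last point. We set
$k_B=1$.

Consider identical independent cells of any size, with any
temperature-independent distribution of enthalpy levels, as in the general
setting of \cite{CG}. We only assume that the lowest level $H_0$ has a
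weight $g_0\ge1$, so that an unexcited cell has no less entropy than the
crystal. Let $q$ be the fraction of cells above $H_0$, and let
$\gamma=d\ln\Delta c_p/d\ln T$ be the slope of the excess specific heat.
{\it If $0<q<1/2$, then $\gamma>-2$ and}
\be\label{bound}
\frac{\Delta c_p}{\Delta s}\le
\frac{x^2q(1-q)}{xq-\ln(1-q)},\qquad x=\frac{2+\gamma}{1-2q}.
\ee
{\it Equality is attained for every such $q$ and $\gamma$.}

Indeed, let $Y=(H-H_0)/T\ge0$ have mean $e$ and variance $v=\Delta c_p$. Its
third cumulant is $2v+T\,dv/dT=(2+\gamma)v$. The Cauchy-Schwarz inequality
$\av{Y^2}^2\le\av{Y}\av{Y^3}$ therefore reads $v\le e(2+\gamma+e)$. A second
application gives $e^2\le q(v+e^2)$. Together they yield
$e(1-2q)\le q(2+\gamma)$, that is $e\le qx$. Since
$\Delta s=e-\ln(1-q)+\ln g_0$, we find
\[
\frac{\Delta c_p}{\Delta s}\le\frac{e\,(2+\gamma+e)}{e-\ln(1-q)} .
\]
The right side increases with $e$, and $e=qx$ gives Eq.~(\ref{bound}). All
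steps are equalities for two levels with $g_0=1$.

The bound increases with $q$ and $\gamma$ \cite{noteMono}. For $q\to0$ and a
specific heat that does not rise on heating, it gives
$\Delta c_p/\Delta s\le4/3$. This limit also covers ideal gases of finite
loops or strings, since an ideal gas can be divided into arbitrarily small
independent parts. Experiments are well described by
$\Delta s\propto1-T_K/T$ \cite{RA}, so that $\gamma=-1$ and
$\Delta c_p/\Delta s=T_K/(T-T_K)$. The values of $(T_K,T_g)$ are
$(204,246)$\,K for ortho-terphenyl (OTP) and $(84,108)$\,K for
3-bromopentane \cite{MA}, so the ratio at $T_g$ is $4.9$ and $3.5$.
Equation~(\ref{bound}) then requires $q>0.43$ for both liquids, and still
$q>1/3$ if one only uses $\gamma\le0$. No dynamical data have entered. Hence
no kinetic rule, however cooperative, allows a small minority of independent
cells to carry the thermodynamics.

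Let us now give up independence. We view the cubic lattice both as a bundle
of vertical columns and as a stack of horizontal layers. Cell $i$ is either
a defect ($n_i=1$) or a normal cell ($n_i=0$) with a displacement
$u_i\in\mathbb R^3$, integrated with Lebesgue measure. As in \cite{GC,BBT},
a defect has enthalpy $J>0$ and entropy $\Delta s_0$, hence weight
$w=e^{\Delta s_0-J/T}$. Vertical neighbours are joined by entropic springs,
and a spring with ends at $u$ and $u'$ has weight $e^{-\pi|u-u'|^2}$. Both
springs of a normal cell are attached at $u_i$. A defect instead clamps its
lower spring at $-{\bf b}/2$ and its upper spring at ${\bf b}/2$, where
${\bf b}$ is a fixed vector of length $b>0$. All the excess enthalpy belongs
to the defects.

The kinetic rule is that of \cite{FA}, applied within each layer. Let
$\chi_i=1$ if at least two of the four horizontal neighbours of $i$ are
defects, and $\chi_i=0$ otherwise. Each cell is updated at unit rate by a
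heat bath, with $n_i$ held fixed unless $\chi_i=1$. Detailed balance holds,
so the equilibrium correlation function
\be
\phi(t)=\frac{\av{n_0(t)n_0(0)}-c^2}{c(1-c)}
\ee
is decreasing. We define $\tau$ by $\phi(\tau)=1/2$.

Each column is a Poland-Scheraga pinning model, whose solution is classical
\cite{pinning}. Integrating over the displacements between two successive
defects at distance $l$ gives the weight
\be
G(l)=l^{-3/2}e^{-\pi b^2/l}.
\ee
Let $\Gamma(F)=\sum_{l\ge1}G(l)e^{-Fl}$. The Laplace transform of the
partition function with respect to the column length is $1/[1-w\Gamma(F)]$.
The free energy per cell, in excess of the defect-free solid, is thus $-TF$,
where $F$ solves $w\Gamma(F)=1$ if $w\Gamma(0)>1$, and $F=0$ otherwise. We
take $\Delta s_0>-\ln\Gamma(0)$, so that the two regimes meet at
\be
T_K=\frac{J}{\Delta s_0+\ln\Gamma(0)}>0 .
\ee
Below $T_K$, $c=\Delta s=0$. Above $T_K$, the gaps between the defects of a
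column are independent with law $p(l)=wG(l)e^{-Fl}$, and the displacements
in each gap form a Gaussian bridge. With $h=J/T_K-J/T$,
\be\label{thermo}
c=\frac{dF}{dh},\quad \Delta s=F+\frac{Jc}{T},\quad
\Delta c_p=\frac{J^2}{T^2}\frac{d^2F}{dh^2}.
\ee
Poisson summation gives
\be\label{poisson}
\Gamma(F)=\frac1b\sum_{k\in\mathbb Z}e^{-2b\sqrt{\pi(F+2\pi {\rm i}k)}} .
\ee
So $\Gamma$ is analytic in $\sqrt F$ near zero, with
$\Gamma(F)=\Gamma(0)-2\sqrt{\pi F}+O(F)$. By inversion, $F$ is a convergent
series in $h$ starting with $\Gamma(0)^2h^2/4\pi$. As $T\downarrow T_K$,
\be\label{linear}
T\Delta s\sim Jc\sim\Delta c_K\,(T-T_K),\quad
\Delta c_K=\frac{J^2\Gamma(0)^2}{2\pi T_K^2},
\ee
and the specific heat jumps by $\Delta c_K$. The Shannon entropy of the
defect positions vanishes linearly as well \cite{noteShannon}.

Now fix any $T_K$ and $\Delta c_K$, which determines $J$ and $\Delta s_0$,
and take $b$ large. For bounded $F$, the terms $k\ne0$ of
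Eq.~(\ref{poisson}), divided by the term $k=0$, are exponentially small in
$b$, together with their derivatives in $\sqrt F$. To this accuracy
$h=2b\sqrt{\pi F}$, and $F$ is indeed bounded because $h<J/T_K=O(b)$.
Equation~(\ref{thermo}) becomes, uniformly for $T>T_K$,
\begin{gather}
\Delta s=\frac{\Delta c_K}{2}\Big(1-\frac{T_K^2}{T^2}\Big),\qquad
\Delta c_p=\Delta c_K\frac{T_K^2}{T^2},\nonumber\\
c=\frac1b\sqrt{\frac{\Delta c_K}{2\pi}}\Big(1-\frac{T_K}{T}\Big).
\label{rem}
\end{gather}
This is the thermodynamics of the random energy model \cite{REM}. The
specific heat has any prescribed size and falls on heating, {\it although
$c$ is as small as one wishes at all temperatures}.

The conclusion of {\sc bbt} therefore does not hold for every $c(T)$. Their
bound on the entropy of mixing is correct, but the term $c\Delta s_0$ need
not be negligible. For independent defects a large $\Delta s_0$ makes $c$
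vary far too fast, and the springs remove this problem. For example, take
one molecule per cell and the OTP values $J/T_g=26.7$ and
$\Delta c_p(T_g)=13$ used in \cite{BBT}, with $T_K$ as above. Then
$b\approx3$ and $\Delta s_0\approx33$. At $T_g$, Eq.~(\ref{rem}) gives
$c\approx0.10$ and $\Delta c_p/\Delta s\approx4.4$. At this concentration,
independent cells with $\gamma\le0$ cannot exceed $1.6$.

We come to our main result. {\it For all $b$, $J$ and $\Delta s_0$ as above,
$\tau$ is finite at every $T>T_K$. Moreover there are constants
$0<A_1\le A_2<\infty$ such that, for $T$ close enough to $T_K$,}
\be\label{main}
\frac{A_1}{T\Delta s(T)}\le\ln\tau\le\frac{A_2}{T\Delta s(T)} .
\ee
By Eq.~(\ref{linear}), this is also the Vogel-Fulcher law with $T_0=T_K$,
and it suffices to prove $a/c\le\ln\tau\le C/c$ for small $c$. From now on
$a$ and $C$ are positive constants, independent of $T$, that may change from
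line to line.

Since columns are independent, the defects of one layer form a set $\omega$
of independent sites of density $c$. Their rates, however, depend on the
other layers, so the theorem of \cite{HMT} does not apply. Let $l_i$ and
$r_i$ be the distances from $i$ to the nearest defects below and above it.
Given all the other $n$'s, the odds in favour of $n_i=1$ are
$o_i=wG(l_i)G(r_i)/G(l_i+r_i)$, so that
\be\label{odds}
a\,\min(l_i,r_i)^{-3/2}\le o_i\le C .
\ee

We need two more static facts. By continuity and the expansion above,
$ac^2\le F\le Cc^2$ for all $T>T_K$. Also $p(l+j)\le e^{\pi b^2-Fj}p(l)$.
Hence, whatever the positions of the defects below it, a cell is a defect
with probability at least $e^{-\pi b^2}(1-e^{-F})\ge ac^2$. Next, for $m$
consecutive cells of a column,
\be\label{void}
\Prob(\hbox{no defect})\le e^{-ac\sqrt m}.
\ee
For $m\ge c^{-2}$ this follows from the previous fact. For $m<c^{-2}$, sum
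over the position of the highest defect among the $m$ cells. The probability
that there is one equals $c\sum_{j=0}^{m-1}\sum_{l>j}p(l)$, and the inner
sum is at least $a(j+1)^{-1/2}$.

The lower bound on $\tau$ adapts the bottleneck argument of \cite{HMT}. Let
$L=\lfloor1/(20c)\rfloor$, and let $\Lambda=[-L,L]^2$ lie in the layer of
the origin. The closure of $\omega\cap\Lambda$ is obtained by repeatedly
adding sites that have two neighbours in the set. It is a union of separated
rectangles, each {\it spanned}, that is, equal to the closure of its own
defects. A spanned rectangle has no two adjacent empty lines. If its length
(its longer side) exceeds $L$, it contains a spanned rectangle of length
between $L/2$ and $L$ \cite{AL}.

A given rectangle of length $k\le L$ is thus spanned with probability at
most $(2kc)^{\lfloor k/2\rfloor}\le10^{-\lfloor k/2\rfloor}$. So the event
${\cal A}$ that $\Lambda$ contains a spanned rectangle longer than $L$ has
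probability at most $e^{-a/c}$. Let $Q$ be the rectangle of the closure that
contains the origin. The probability that $n_0=1$ and $Q\ne\{0\}$ is at most
\[
Cc^2+c\sum_{4\le k\le L}2k^3(2kc)^{\lfloor k/2\rfloor-1}+e^{-a/c}\le Cc^2 .
\]
Allowed flips in the interior of $\Lambda$ do not change the closure. A flip
at a boundary site $y$ changes $Q$ only if $Q$ contains $y$ when $n_y=1$,
and then ${\cal A}$ holds just before or just after the flip. Boundary
updates occur at rate $8L$, the process is stationary, and $n_0=1$ as long
as $Q=\{0\}$. Therefore
\begin{align*}
c(1-c)[1-\phi(t)]&=\Prob[n_0(0)=1,\,n_0(t)=0]\\
&\le Cc^2+16Lt\,e^{-a/c},
\end{align*}
which gives $\ln\tau\ge a/c$.

We turn to the upper bound. Let $g\in[0,1]$ be the expectation of $n_0(t)$
as a function of the initial state. By the spectral theorem its Dirichlet
form satisfies
\be\label{dirichlet}
\sum_i\av{\chi_i\Var_i\,g+(1-\chi_i)\Var_i'\,g}\le1/t .
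\ee
Here $\Var_i$ is the conditional variance over cell $i$, and $\Var'_i$ is
the same at fixed $n_i$. Conditioning lowers a variance on average, so
$\sum_i\av{\Var_i'\,g}\le1/t$ too. Let $f(n)$ be the average of $g$ over the
displacements, and $\nabla_if$ its change when $n_i$ is flipped. Then
$c(1-c)\phi(t)$ is the covariance of $n_0$ and $f$. Fix a power of two $M$
with $c^{-5}\le M<2c^{-5}$. We shall bound the covariance by gradients of
$f$, then bound the gradients along allowed flips, and finally express any
flip through allowed ones.

For the first step, let $n'$ be $n$ with the column of the origin replaced
by an independent copy. Let $z_-<0<z_+$ be the nearest heights at which both
copies have a defect. Exchanging the two copies between $z_-$ and $z_+$
preserves their joint law. If $n$ becomes $\tilde n$, the covariance is
therefore $\av{n_0'[f(\tilde n)-f(n)]}$. Each of $|z_\pm|$ exceeds $M$ with
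probability at most $(1-ac^4)^M\le e^{-a/c}$. If neither does, perform the
exchange cell by cell, from the bottom. The exchange up to a given height is
a one-to-one map on pairs. It alters at most two gaps and keeps their total
length, so it changes the weight of the pair by a factor at most $CM^3$.
Summing over heights,
\be\label{step1}
c(1-c)\phi(t)\le2e^{-a/c}+CM^4\sup_i\av{|\nabla_if|}.
\ee

For the second step, fix all the $n$'s except $n_i$, with $l_i,r_i\le M$.
Fix also the displacements outside the block of cells lying between the two
defects that flank $i$. The law of the block does not depend on them. For
$\alpha=0,1$, let $\rho_\alpha$ be the probability that $n_i=\alpha$, and
let $\bar g_\alpha$ and $v_\alpha$ be the conditional mean and variance of
$g$. Draw the block from equilibrium and apply an unconstrained heat-bath
update to $i$. Call the two successive states $\eta$ and $\eta'$.

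Given $n_i=1$, the far ends of the two springs of $i$ have bounded means and
variances, so the update removes the defect with probability at least $a$.
By Eq.~(\ref{odds}), the event that $n_i$ goes from 1 to 0 has probability
$\Phi\ge aM^{-3/2}$. Write $\bar g_1-\bar g_0$ as the sum of
$\bar g_1-g(\eta)$, $g(\eta)-g(\eta')$ and $g(\eta')-\bar g_0$. Squaring and
integrating over this event gives
\[
\Phi\,(\bar g_1-\bar g_0)^2\le
3\big[\rho_1v_1+\av{\Var_i\,g}_{\rm block}+\rho_0v_0\big].
\]
The heat-bath dynamics of a Gaussian bridge of $N\le2M$ springs has spectral
gap $1-\cos(\pi/N)$ \cite{noteGauss}. Hence
$\rho_0v_0+\rho_1v_1\le CM^2\sum_y\av{\Var_y'\,g}_{\rm block}$. We multiply
by $\chi_i$, average over the fixed variables, and use Jensen's inequality
and Eq.~(\ref{dirichlet}):
\be\label{step2}
\av{\chi_i\,{\bf 1}_{l_i,r_i\le M}\,|\nabla_if|}\le CM^2t^{-1/2}.
\ee

The third step is to remove the factor $\chi_i$ at a cost $e^{C/c}$. We use
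canonical paths \cite{JS} along which a multiscale droplet travels to $i$,
an idea that comes from the non-interacting case \cite{TBF,HMT}. The new
difficulty is that the odds at a typical site are a power of $c$. Creating
$1/c$ defects at typical sites would cost $e^{C|\ln c|/c}$ and spoil
Eq.~(\ref{main}). Our droplet is therefore built on the cheapest sites
available at each scale.

We work in the layer of $i$, with the other layers fixed. For
$k=1,2,4,\dots$, a {\it $k$-segment} is a set of $k$ consecutive sites along
either axis, starting at a multiple of $k$. For a segment $I$, let $m_I$ be
the minimum of $\min(l_y,r_y)$ over $y\in I$, and let $y_I$ be the first
site that attains it. Both depend only on the other layers. Call $I$ {\it
empty} if $I\cap\omega=\emptyset$, and put
\[
P_k=\{y_I:\ I\hbox{ is an empty $k$-segment}\}.
\]
In particular $P_1$ is the complement of $\omega$. A {\it $k$-droplet} is a
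sequence of squares $R_1\subset R_2\subset R_4\subset\dots\subset R_k$,
where $R_j$ has side $4j$. Placed on a background $B\supset\omega$, it gives
the set of defects $B\cup\bigcup_j(P_j\cap R_j)$, which covers $R_1$.

Droplets are mobile in the following sense. {\it Suppose that $B$ meets
every $2k$-segment contained in a rectangle $U$. Then any two $k$-droplets
in $U$, placed on $B$, are connected by allowed flips in $U$. Every
configuration on the way has the form $B\cup X$ with}
\be\label{shape}
X\subset S\cup\bigcup_{j\le k}(P_j\cap V_j).
\ee
{\it Here $V_j$ is a square of side $4j+1$ that meets $U\cap V_k$, and
$S\subset U\cap V_k$ has at most $2\log_2(2k)$ sites.}

The proof is by induction on $k$. The set $B\cup(P_k\cap R_k)$ meets every
$k$-segment contained in $R_k$. Using it, or any larger set, as a
background, we can move the inner $k/2$-droplet anywhere in $R_k$. In
particular, any chosen site of $R_k$ can be made a defect by bringing $R_1$
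over it. (For $k=1$ there is no inner droplet, and $R_1$ is already full.)
It remains to shift $R_k$ by one lattice step, to $R_k'\subset U$.

The line $\ell=R_k'\setminus R_k$ has $4k$ sites, so it contains a
$2k$-segment and hence a site of $B$. Each site of $\ell$ has a neighbour in
$R_k$, so it can be flipped as soon as a neighbour on $\ell$ is a defect.
Start from the site of $B$ and advance along $\ell$, in each direction in
turn, up to the last site of $P_k$. At each step create a defect ahead, then
erase the one behind unless it belongs to $B\cup P_k$. This fills
$P_k\cap\ell$, with at most two superfluous defects on $\ell$ at any time;
they are put in $S$. Finally, bring the inner droplet to a fixed position in
$R_k\cap R_k'$. The same configuration is reached from $R_k'$ by exchanging
the roles of the two squares, and flips are reversible. Taking
$V_k\supset R_k\cup R_k'$ completes the induction.

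We next check that a droplet is available and that its route is cheap. A
square of side $4k+1$ meets at most $25k$ of the $k$-segments along each
axis. By the Harris inequality, a given $M$-droplet has
$P_k\cap R_k=\emptyset$ for all $k$ with probability at least
\[
\prod_k(1-e^{-kc})^{50k}\ge e^{-C_0/c},
\]
where $C_0$ is a numerical constant, since $k$ runs over powers of two. Let
$U\ni i$ be a rectangle of width $4M$ and length
$6M\lceil e^{2C_0/c}\rceil$. Call $n$ {\it good} if:

(i) $l_y,r_y\le M$ for all $y\in U$;

(ii) no $2M$-segment contained in $U$ is empty;

(iii) some $M$-droplet in $U$ adds no site to $\omega$;

(iv) for each $k\le M$ and each square $V$ of side $4k+1$ meeting $U$, the
empty $k$-segments meeting $V$ satisfy
\be\label{cheap}
\sum_I\sqrt{m_I}\le\frac{K}{kc^2}.
\ee

If the constant $K$ is large and $c$ is small, each condition fails with
probability at most $e^{-1/c}$. For (i) and (ii) this is a union bound,
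using Eq.~(\ref{void}) for (i). For (iii), droplets placed every $6M$ sites
are independent trials. For (iv), let $Z_I=kc\sqrt{m_I}$ if $I$ is empty,
and $Z_I=0$ otherwise. Applying Eq.~(\ref{void}) to $k$ independent columns
gives $\Prob(Z_I>z)\le e^{-a\max(z,kc)}$ for $z\ge0$. With the same $a$, it
follows that $\av{e^{aZ_I/2}}\le1+2e^{-akc/2}$. Parallel $k$-segments are
independent, and $50ke^{-akc/2}\le C/c$. Thus Eq.~(\ref{cheap}) fails with
probability at most $2e^{(C-aK/4)/c}$. For large $K$ this beats the number
of pairs $(k,V)$.

Let $n$ be good, with $i\notin\omega$. On the background $\omega$, move the
droplet of (iii) until $R_1$ covers $i$. Then retrace the path while keeping
the defect at $i$; this is allowed, because an extra defect never blocks a
flip. After erasing loops we have a self-avoiding path of allowed flips from
$\omega$ to $\omega\cup\{i\}$. Fix all the $n$'s outside $U$, and let $\nu$
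be the conditional law in $U$. It is a product measure with odds $o_y$.
Summing the increments of $f$ along the paths,
\be\label{paths}
\sum_{\omega}\nu(\omega)|\nabla_if|\le
\sum_{\sigma}W(\sigma)\,\nu(\sigma)\sum_{y\in U}\chi_y|\nabla_yf|(\sigma).
\ee
On the left $\omega$ is good and $i\notin\omega$. The load $W(\sigma)$ is
the sum of
$\nu(\omega)/\nu(\sigma)=\prod_{y\in\sigma\setminus\omega}o_y^{-1}$ over
those $\omega$ whose path visits $\sigma$.

By Eq.~(\ref{shape}), $\omega$ can be recovered from $\sigma$ and the
following data: the squares $V_k$; the sites of $\sigma\setminus\omega$ in
$S\cup\{i\}$; and, for each $k$, the family of empty $k$-segments meeting
$V_k$ whose $y_I$ lies in $\sigma\setminus\omega$. The first two items can
be chosen in at most $|U|e^{C\ln^2c}$ ways. By (i) and Eq.~(\ref{odds}), the
sites of the second item contribute at most $e^{C\ln^2c}$ to the product.

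Each segment in the third item contributes at most $Cm_I^{3/2}$, a factor we
may take larger than 1, and each family obeys Eq.~(\ref{cheap}). For any
$\theta>0$, the sum over the families at scale $k$ is therefore at most
\[
e^{\theta K/(kc^2)}\prod_I\Big(1+Cm_I^{3/2}e^{-\theta\sqrt{m_I}}\Big),
\]
where the product is over all $k$-segments meeting $V_k$. Since $m_I\ge1$,
this is at most $e^{\psi(kc)/c}$, with
\[
\psi(\xi)=K\theta/\xi+50\,\xi\ln\big(1+C\theta^{-3}e^{-\theta/2}\big).
\]
Choose $\theta=\xi^2$ for $\xi\le1$ and $\theta=\sqrt\xi$ for $\xi>1$. Then
$\psi(\xi)\le C\min(\xi^{1/2},\xi^{-1/2})$. As $k$ runs over powers of two,
$\sum_k\psi(kc)\le C$, and so $W(\sigma)\le e^{C/c}$.

We now average Eq.~(\ref{paths}) and use Eq.~(\ref{step2}). The restriction
$i\notin\omega$ costs only a constant factor, because $o_i\le C$ and
$|\nabla_if|$ does not depend on $n_i$. When $n$ is not good we use
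$|\nabla_if|\le1$. This gives
$\av{|\nabla_if|}\le Ce^{-1/c}+e^{C/c}t^{-1/2}$, and Eq.~(\ref{step1})
becomes
\be
c(1-c)\phi(t)\le e^{-a/c}+e^{C/c}\,t^{-1/2}.
\ee
Hence $\ln\tau\le C/c$, which proves Eq.~(\ref{main}). The three steps used
$c$ only as a lower bound on the abundance of defects. At any $T>T_K$ one
may thus replace $c$ on the right side by an arbitrarily small number, so
$\tau$ is finite.

Can a defect model, then, pass the test set by {\sc bbt}? With independent
cells it cannot, unless a large fraction of them is excited. With
nearest-neighbour interactions it can, and the defects need not be extended.
The link between entropy and dynamics requires no tuning of parameters,
because the same defects store the enthalpy, $T\Delta s\sim Jc$, and lift
the constraint, so that $\ln\tau$ is of order $1/c$. This is the scheme of
free volume theory \cite{CT}, with both of its ingredients derived from a
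local model.

The result has limits. We have not shown that $T\Delta s\ln\tau$ converges,
only that it stays between two constants, which depend on the parameters.
The model is anisotropic, and the Adam-Gibbs exponent comes from the planar
constraint. Its phase below $T_K$ is a defect-free solid with no amorphous
order, and matching the data needs a large $\Delta s_0$. We do not offer it
as a description of OTP.

It does show what the test can decide. If the constraint is removed
($\chi_i\equiv1$), the thermodynamics is unchanged, but
Eqs.~(\ref{void}), (\ref{step1}) and (\ref{step2}) bound $\tau$ by a power
of $1/c$. The Vogel-Fulcher divergence is thus of kinetic origin, much as
was argued for liquids from their acceleration by swap moves \cite{WC}. A
Kauzmann point, a large specific heat that falls on heating, the Adam-Gibbs
scaling and $T_0=T_K$ can all hold together, and still not imply that the
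loss of entropy is what makes the dynamics activated.

\begin{thebibliography}{99}

\bibitem{FA} G.H. Fredrickson and H.C. Andersen, Phys. Rev. Lett. {\bf 53},
1244 (1984).

\bibitem{HT} For a review see I. Hartarsky and C. Toninelli, {\it
Kinetically constrained models}, arXiv:2412.13634.

\bibitem{GC} J.P. Garrahan and D. Chandler, Proc. Natl. Acad. Sci. {\bf
100}, 9710 (2003).

\bibitem{BBT} G. Biroli, J.-P. Bouchaud and G. Tarjus, J. Chem. Phys. {\bf
123}, 044510 (2005); cond-mat/0412024.

\bibitem{CG} D. Chandler and J.P. Garrahan, J. Chem. Phys. {\bf 123},
044511 (2005); cond-mat/0501544.

\bibitem{AG} G. Adam and J.H. Gibbs, J. Chem. Phys. {\bf 43}, 139 (1965).

\bibitem{RA} R. Richert and C.A. Angell, J. Chem. Phys. {\bf 108}, 9016
(1998).

\bibitem{FB} G.H. Fredrickson and S.A. Brawer, J. Chem. Phys. {\bf 84},
3351 (1986).

\bibitem{HMT} I. Hartarsky, F. Martinelli and C. Toninelli, {\it Sharp
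threshold for the FA-2f kinetically constrained model}, arXiv:2012.02557.
There $\tau$ is the time at which the origin first becomes a defect.

\bibitem{spiral} C. Toninelli and G. Biroli, J. Stat. Phys. {\bf 130}, 83
(2008).

\bibitem{MoA} C.T. Moynihan and C.A. Angell, J. Non-Cryst. Solids {\bf
274}, 131 (2000).

\bibitem{MA} D.V. Matyushov and C.A. Angell, {\it Gaussian excitations model
for glass-former dynamics and thermodynamics}, cond-mat/0612627. The
temperatures are from their Table II.

\bibitem{Anderson} P.W. Anderson, in {\it Ill-Condensed Matter}
(North-Holland, 1979).

\bibitem{Langer} J.S. Langer, {\it Excitation chains at the glass
transition}, cond-mat/0606669.

\bibitem{DKC} D. Das, J. Kondev and B. Chakraborty, cond-mat/0112281.

\bibitem{reviews} F. Arceri, F.P. Landes, L. Berthier and G. Biroli,
arXiv:2006.09725. For the present state of the debate see M. Pica Ciamarra,
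arXiv:2610.36071.

\bibitem{noteMono} Write the bound as $x(1-q)/[1+\lambda/(xq)]$, with
$\lambda=-\ln(1-q)$. The numerator increases with $q$ and $\gamma$, while
$\lambda/(xq)=(1-2q)(1+q/2+q^2/3+\dots)/(2+\gamma)$ decreases with both.

\bibitem{pinning} D. Poland and H.A. Scheraga, J. Chem. Phys. {\bf 45}, 1456
(1966); M.E. Fisher, J. Stat. Phys. {\bf 34}, 667 (1984); G. Giacomin, {\it
Random Polymer Models} (Imperial College Press, 2007). The specific heat
jump at loop exponent $3/2$ is well known in this context.

\bibitem{noteShannon} It equals $-c\sum_lp(l)\ln p(l)$ per cell. The sum has
a finite positive limit at $T_K$, because $\sum_ll^{-3/2}\ln l$ converges
and $F\sum_llp(l)=F/c\to0$. So Eq.~(\ref{main}) also holds for this
configurational entropy.

\bibitem{REM} B. Derrida, Phys. Rev. Lett. {\bf 45}, 79 (1980).

\bibitem{AL} M. Aizenman and J.L. Lebowitz, J. Phys. A {\bf 21}, 3801
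(1988).

\bibitem{noteGauss} See Y. Amit, Ann. Statist. {\bf 24}, 122 (1996). In
coordinates where the Gaussian law is standard, updating cell $y$ averages
over a subspace with orthogonal projector $\Pi_y$. On Hermite polynomials of
degree $d\ge1$, minus the generator is
$\sum_y[1-(1-\Pi_y)^{\otimes d}]\ge\sum_y\Pi_y\otimes1^{\otimes(d-1)}$. The
operator $\sum_y\Pi_y$ has the spectrum of the spring matrix normalised to
unit diagonal, whose lowest eigenvalue is $1-\cos(\pi/N)$.

\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. {\bf 18}, 1149
(1989). For {\sc kcm}s in other random environments see A. Shapira,
arXiv:1812.00774.

\bibitem{TBF} C. Toninelli, G. Biroli and D.S. Fisher, J. Stat. Phys. {\bf
120}, 167 (2005); cond-mat/0410647.

\bibitem{CT} M.H. Cohen and D. Turnbull, J. Chem. Phys. {\bf 31}, 1164
(1959).

\bibitem{WC} M. Wyart and M.E. Cates, Phys. Rev. Lett. {\bf 119}, 195501
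(2017).

\end{thebibliography}
\end{document}
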